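\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\im}{\operatorname{Im}}

\title[Structures of constant type on nilmanifolds]{Generalized complex
structures of constant type on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

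\begin{document}

\begin{abstract}
We prove that every 8-dimensional nilmanifold carries a generalized complex
structure of constant type. This includes the nilmanifold of Cavalcanti and
Gualtieri which has no left-invariant one. In dimension 6 we show that every
nilmanifold carries a structure of constant type 2, and that the twisting
3-form may be prescribed arbitrarily. The structures are built from rational
curves of pure spinors on an ideal of codimension two. Finally, we show that
every 2-step nilmanifold of even dimension at most 10 carries a left-invariant
generalized complex structure.
\end{abstract}

\maketitle

\section*{Introduction}

Nilmanifolds were among the first testing grounds for the generalized complex
geometry of Hitchin~\cite{Hi} and Gualtieri~\cite{Gu}. Of the 34 classes of
6-dimensional nilmanifolds, five have neither a symplectic form nor a
left-invariant complex structure. Cavalcanti and Gualtieri~\cite{CG} proved
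that all 34 nevertheless have left-invariant generalized complex structures,
and they determined the types which occur. They also found an 8-dimensional
nilmanifold with no left-invariant structure of any type. Later work includes
an infinite family of 8-dimensional nilmanifolds with structures of every
type~\cite{LUV} and a study of the almost abelian case~\cite{ACCM}, both
concerned with left-invariant structures.

A left-invariant structure has \emph{constant type}. This is a strong
geometric property: such a structure determines a nonsingular, transversely
holomorphic foliation with symplectic leaves, and is everywhere locally
equivalent to a product of a complex and a symplectic manifold. It is natural
to ask whether the existence theorem of~\cite{CG} survives in higher dimension
if we give up invariance but keep constant type.

Our main result is that it survives in dimension 8: \emph{every 8-dimensional
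nilmanifold admits an untwisted generalized complex structure of constant type
2 or 3} (Theorem~\ref{T:eight}). By the example just mentioned, these
structures cannot all be left-invariant. We also strengthen the theorem in its
original dimension: \emph{for every 6-dimensional nilmanifold and every closed
3-form $H$, there is an $H$-twisted structure of constant type 2}
(Theorem~\ref{T:six}). For $H=0$, thirteen of the 34 classes have no
left-invariant structure of this type \cite[Table~1]{CG}. We do not settle the
question for all nilmanifolds of dimension 10 or more. There we treat 2-step
nilmanifolds of dimension 10, and one family in every even dimension.

The method is to fibre the nilmanifold over an elliptic curve and let a
left-invariant structure on the fibre vary holomorphically. The idea goes back
to the non-K\"ahler complex structures on tori of Blanchard~\cite{Bl} and
Sommese~\cite{So}, whose deformations were studied by Catanese~\cite{Ca}.
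Twistor families of generalized complex structures appear in Glover and
Sawon~\cite{GS}, and spheres of type 1 structures like the one in
Section~\ref{six} are studied by Ren~\cite{Ren}. Our fibrations have monodromy
and nonabelian fibres. We absorb the monodromy by deforming a very free
rational curve, in the manner familiar from~\cite{Kol}. The curves are found
by exchanging central vectors with covectors, an idea taken from the T-duality
of Cavalcanti and Gualtieri~\cite{CGT}.

Sections~\ref{gcs} and~\ref{nil} fix our conventions. Section~\ref{gen}
contains an existence criterion valid in any dimension. We apply it in
dimension 6 in Section~\ref{six}, and in dimension 8 in Section~\ref{eight};
no classification of 8-dimensional Lie algebras is needed. The final section
concerns higher dimensions.

\section{Generalized complex structures}\label{gcs}

We use the spinorial description in~\cite{Gu}. A \emph{pure spinor of type
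$k$} on a real vector space of dimension $2n$ is a complex form
\[
\rho=\Omega\wedge e^{\sigma},\qquad
\Omega=\theta_1\wedge\cdots\wedge\theta_k\neq0,
\]
where the $\theta_j$ are complex 1-forms and $\sigma$ is a complex 2-form. It
is \emph{nondegenerate} if
\begin{equation}\label{E:nondeg}
\Omega\wedge\overline\Omega\wedge(\im\sigma)^{n-k}\neq0.
\end{equation}
The line $[\rho]$ determines, and is determined by, the subspace
$\langle\theta_1,\dots,\theta_k\rangle$ and the class of $\sigma$ modulo the
ideal generated by this subspace. Thus the pure spinor lines of type $k$ form a
holomorphic vector bundle over a Grassmannian. It is a locally closed
submanifold of the projective space of forms, and the nondegenerate lines form
an open subset of it.

Let $H$ be a closed real 3-form on a manifold $M$. An \emph{$H$-twisted
generalized complex structure} is a line sub-bundle of
$\wedge^\bullet T^*\otimes\C$, spanned at each point by a nondegenerate pure
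spinor, whose local generators satisfy
\begin{equation}\label{E:int}
d\rho+H\wedge\rho=i_X\rho+\xi\wedge\rho
\end{equation}
for some complex vector field $X$ and 1-form $\xi$. The structure is
\emph{untwisted} if $H=0$, which is the case considered in~\cite{CG}. For a
real 2-form $\beta$, the map $\rho\mapsto e^{-\beta}\wedge\rho$ takes
$H$-twisted structures to $(H+d\beta)$-twisted ones of the same type.
Existence therefore depends only on the cohomology class of $H$.

\section{Nilmanifolds}\label{nil}

Let $M=\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group
with Lie algebra $\Gg$ and $\Gamma$ is a lattice. By Nomizu's
theorem~\cite{No}, every de Rham class of $M$ has a left-invariant
representative. By Malcev's theory~\cite{Ma}, the $\QQ$-span of $\log\Gamma$
is a rational form $\Gg_\QQ$ of $\Gg$, and $\Gamma$ projects to a lattice in
the quotient of $G$ defined by any rational ideal.

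\begin{definition}
A \emph{fibre ideal} of $M$ is a rational subspace $\ff\subset\Gg$ of
codimension two which contains $[\Gg,\Gg]$.
\end{definition}

Given a fibre ideal, identify $\Gg/\ff$ with $\C$, with coordinate $w$. We
obtain a fibration
\[
M\longrightarrow E=\C/\Lambda
\]
over an elliptic curve. The pullback of $dw$ is left-invariant, and its real
and imaginary parts span the annihilator of $\ff$.

We write $\gamma_1=\Gg$ and $\gamma_{j+1}=[\Gg,\gamma_j]$ for the descending
central series, and put $V_j=\gamma_j/\gamma_{j+1}$ and $d_j=\dim V_j$. The
nilpotency index $c$ is the largest $j$ with $d_j\neq0$. The sum of the $V_j$
is a graded Lie algebra generated by $V_1$. A Lie algebra $\ff$ is called
\emph{2-step} if $[\ff,[\ff,\ff]]=0$, so abelian algebras are included. As
in~\cite{CG}, $e_{ij}$ stands for $e_i\wedge e_j$, and a tuple such as
$(0,0,12,13)$ lists the differentials of a basis $e_1,e_2,\dots$ of $\Gg^*$.

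\section{Rational curves of pure spinors}\label{gen}

A vector bundle on $\PP^1$ is \emph{ample} if it is a sum of line bundles of
positive degree. Ampleness is preserved by extensions, by small deformations,
by positive exterior and symmetric powers, and by tensoring with a globally
generated bundle. A holomorphic map $f:\PP^1\to\XX$ to a complex manifold is
\emph{very free} if $f^*T\XX$ is ample.

Fix a fibre ideal $\ff$ and a closed left-invariant 3-form $H$. Choosing a
complement to $\ff$ in $\Gg$, we regard $S=\wedge^\bullet\ff^*_\C$ as a space
of left-invariant forms on $M$. Let $W$ be the element of the complexified
complement with $dw(W)=0$ and $d\bar w(W)=1$. Let $d_\ff$ be the differential
of the Lie algebra $\ff$, and define
\[
D\alpha=(\mathcal L_W\alpha)|_\ff,\qquad H_\ff=H|_\ff,\qquad
B=(i_WH)|_\ff .
\]
The operator $D$ is induced by the nilpotent derivation $\mathrm{ad}_W$ of
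$\ff_\C$. In particular, $\exp(tD)$ acts on $S$ by algebra automorphisms which
commute with $d_\ff$. For $\alpha\in S$ we have, modulo $dw$,
\begin{equation}\label{E:split}
d\alpha\equiv d_\ff\alpha+d\bar w\wedge D\alpha,\qquad
H\equiv H_\ff+d\bar w\wedge B.
\end{equation}

\begin{theorem}\label{T:criterion}
Suppose that $\XX\subset\PP(S)$ is a locally closed complex submanifold such
that
\begin{enumerate}
\item[(a)] every point of $\XX$ is spanned by a nondegenerate pure spinor
$\varphi$ of type $k$ on $\ff$ with $d_\ff\varphi+H_\ff\wedge\varphi=0$;
\item[(b)] the holomorphic vector field $v$ on $\PP(S)$ defined by the
endomorphism $D+B\wedge$ is tangent to $\XX$;
\item[(c)] $\XX$ contains a very free rational curve.
\end{enumerate}
Then $M$ admits an $H$-twisted generalized complex structure of constant type
$k+1$.
\end{theorem}

\begin{proof}
We first find a smooth map $u:E\to\XX$ satisfying
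\begin{equation}\label{E:CR}
\partial u/\partial\bar w+v(u)=0.
\end{equation}
Compose a very free curve with a nonconstant holomorphic map $E\to\PP^1$ to
obtain $u_0:E\to\XX$. The bundle $u_0^*T\XX$ is a sum of line bundles of
positive degree on an elliptic curve, so $H^1(E,u_0^*T\XX)=0$. Consider the
equations
\[
\bar\partial u+t\,v(u)\,d\bar w=0,\qquad t\in\RR,
\]
for maps $u:E\to\XX$ of class $C^{1,\alpha}$. They make sense by (b), and
$u_0$ is a solution for $t=0$. The linearization at $u_0$ is the Dolbeault
operator of $u_0^*T\XX$, which is surjective with finite-dimensional kernel.
The implicit function theorem gives a solution $u_t$ for every small $t$, and
it is smooth by elliptic regularity. Now take $t=1/m$ with $m$ a large integer.
Multiplication by $m$ is a self-map of $E$, and $u(w)=u_{1/m}(mw)$
satisfies~\eqref{E:CR}.

Locally on $E$, lift $u$ to a map $\varphi$ with values in $S\setminus\{0\}$.
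Equation~\eqref{E:CR} says that
\[
\partial\varphi/\partial\bar w+D\varphi+B\wedge\varphi=\lambda\varphi
\]
for some function $\lambda$. Pull $\varphi$ back to a form on $M$ and put
$\rho=dw\wedge\varphi$. These local forms span a global line sub-bundle. By (a)
and~\eqref{E:nondeg}, $\rho$ is a nondegenerate pure spinor of type $k+1$ at
every point. Finally, \eqref{E:split} gives
\begin{align*}
d\rho+H\wedge\rho
&=-dw\wedge(d_\ff\varphi+H_\ff\wedge\varphi)
-dw\wedge d\bar w\wedge
\big(\partial\varphi/\partial\bar w+D\varphi+B\wedge\varphi\big)\\
&=\lambda\,d\bar w\wedge\rho,
\end{align*}
which is~\eqref{E:int}.
\end{proof}

The next lemma supplies the positivity in all our applications.

\begin{lemma}\label{L:span}
Let $\ell\subset\C^r$, $r\geq2$, be the tautological line bundle on a smooth
rational curve which spans $\PP^{r-1}$. Then $\ell^*$ and $\C^r/\ell$ are
ample.
\end{lemma}

\begin{proof}
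The first bundle has positive degree. The second is globally generated, so its
summands have nonnegative degree. A trivial summand would give a nonzero linear
form on $\C^r$ vanishing along the curve.
\end{proof}

We mostly use the conic $C\subset\PP^2$ of null lines $\ell$ for the standard
bilinear form on $\C^3$. On $C$ we have $\ell\subset\ell^\perp$ and
$\C^3/\ell^\perp\cong\ell^*$, and the line bundle $\ell^\perp/\ell$ has degree
zero. Moreover $\ell^\perp\cap\bar\ell=0$, since $x\cdot\bar x>0$ for
$x\neq0$. We write $Q=\C^3/\ell$. Both $Q$ and $T\PP^2|_C=\Hom(\ell,Q)$ are
ample.

\section{Structures of type 2 on 6-nilmanifolds}\label{six}

We begin by choosing the fibre ideal.

\begin{lemma}\label{L:six}
A 6-nilmanifold has an abelian fibre ideal unless its Lie algebra is
\begin{equation}\label{E:exc}
(0,0,12,13,14,34+52)\quad\text{or}\quad(0,0,12,13,14+23,34+52).
\end{equation}
\end{lemma}

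\begin{proof}
If $d_1=2$ we take $\ff=\gamma_2$. Among the eight algebras with $d_1=2$, listed
in \cite[Table~1]{CG}, only those in~\eqref{E:exc} have nonabelian $\gamma_2$.
In the other cases we work over $\QQ$.

Let $d_1=3$. We need $x\notin\gamma_2$ commuting with $\gamma_2$. If
$d_2\geq2$, then $\gamma_4=0$, so $\gamma_2$ is abelian, and the map
$V_1\to\Hom(V_2,\gamma_3)$ has a kernel because its target has dimension at
most 2. If $d_2=1$, then $[\gamma_2,\gamma_2]=[\gamma_2,\gamma_3]\subset
\gamma_5=0$. Choose $u\in\gamma_2\setminus\gamma_3$ and a nonzero $x$ in the
kernel of $[\,\cdot\,,u]:V_1\to\gamma_3$. The operators
$\mathrm{ad}_y|_{\gamma_2}$ commute with one another, and $u$ generates the
ideal $\gamma_2$. Hence $x$ commutes with $\gamma_2$.

If $d_1=4$, the centralizer of $\gamma_2$ has codimension at most one, so its
image in $V_1$ contains a 3-dimensional space $P$. The bracket
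$\wedge^2P\to\gamma_2$ has a kernel, and every element of $\wedge^2P$ is
decomposable. Thus there are independent commuting elements $x,y\in P$, and we
take $\ff=\langle x,y\rangle+\gamma_2$. If $d_1=5$, we take the preimage of a
3-dimensional isotropic subspace for the bracket $\wedge^2V_1\to\gamma_2$. The
case $d_1=6$ is trivial.
\end{proof}

\begin{theorem}\label{T:six}
Let $M$ be a 6-dimensional nilmanifold and let $H$ be any closed real 3-form on
$M$. Then $M$ admits an $H$-twisted generalized complex structure of constant
type 2.
\end{theorem}

\begin{proof}
We may assume that $H$ is left-invariant. We claim that there are a fibre ideal
$\ff$ and a 1-dimensional ideal $\zz\subset\ff$ of $\Gg$ whose annihilator
$A\subset\ff^*$ satisfies
\begin{equation}\label{E:A}
d_\ff A=0,\qquad d_\ff\ff^*\subset\wedge^2A,\qquad H_\ff\in\wedge^3A.
\end{equation}

Suppose that there is an abelian fibre ideal $\ff$. For $x\in\Gg$ we have
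$(\mathcal L_xH)|_\ff=d_\ff((i_xH)|_\ff)=0$, so $H_\ff$ is invariant under
$\Gg$. If $H_\ff\neq0$, its kernel is an invariant line, which we take as
$\zz$. If $H_\ff=0$, any invariant line will do.

For the algebras~\eqref{E:exc}, take $\ff=\gamma_2$ and let $\zz$ be the centre
of $\Gg$, so that $A=\langle e_3,e_4,e_5\rangle$. The first two conditions are
clear. In both algebras,
\[
e_{123}=de_{24},\qquad e_{124}=de_{25},\qquad 2e_{125}=d(e_{35}+e_{16}).
\]
So for $\alpha\in A$ the invariant 6-form $e_{12}\wedge\alpha\wedge H$ is exact,
and hence zero. This says that $\alpha\wedge H_\ff=0$ for all $\alpha\in A$,
that is, $H_\ff\in\wedge^3A$. The claim is proved.

Now let
\[
\YY=\{[\theta\wedge e^\sigma]\ :\ 0\neq\theta\in A_\C,\
\sigma\in\wedge^2\ff^*_\C\},
\]
and let $\XX$ be its nondegenerate part. By~\eqref{E:A}, $d_\ff\theta=0$, while
$d_\ff\sigma$ and $H_\ff$ lie in $\wedge^3A_\C$ and are annihilated by
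$\theta\wedge$. This gives condition (a) of Theorem~\ref{T:criterion}. Since
$\zz$ is an ideal, $D$ preserves $A_\C$. Thus $\exp(tD)$ and $e^{tB}\wedge$
preserve $\YY$, which gives (b).

For (c), identify $A$ with $\RR^3$ and choose $\zeta\in\ff^*\setminus A$. Given
$\ell=\langle\theta\rangle\in C$, the cross product equation
$\nu\times\theta=i\theta$ has a unique solution $\nu\in\ell^\perp/\ell$, which
depends holomorphically on $\ell$. It is represented by a real unit vector
perpendicular to $\theta$ and $\bar\theta$. Indeed, after a rotation $\ell$ is
spanned by $(1,-i,0)$, and then $\nu=(0,0,1)$. It follows that
\[
\ell\longmapsto[\theta\wedge\exp(i\,\zeta\wedge\nu)]
\]
is a rational curve in $\XX$. The manifold $\YY$ is a vector bundle over
$\PP(A_\C)$ with fibre $\wedge^2(\ff^*_\C/\ell)\cong Q\oplus\wedge^2Q$. Along
the curve, its tangent bundle is therefore an extension of $\Hom(\ell,Q)$ by
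$Q\oplus\wedge^2Q$, and is ample. Theorem~\ref{T:criterion} applies with $k=1$.
\end{proof}

\section{Structures of constant type on 8-nilmanifolds}\label{eight}

In this section $H=0$. We show that the fibre ideal can always be chosen to be
2-step, and then verify the hypotheses of Theorem~\ref{T:criterion} for every
2-step fibre of dimension 6.

\subsection{The fibre ideal}

\begin{lemma}\label{L:eight}
Every 8-nilmanifold has a 2-step fibre ideal.
\end{lemma}

\begin{proof}
We work in $\Gg_\QQ$. An element of $V_1$ is said to \emph{kill} $V_j$ if its
bracket with $V_j$ vanishes in the graded algebra. If $c\leq2$, any fibre ideal
will do, so assume that $c\geq3$.

\smallskip
\noindent\emph{Case I: $d_2=1$.} The bracket defines a nonzero 2-form $\omega$
on $V_1$. By the Jacobi identity, $\omega\wedge\lambda=0$ for every scalar
component $\lambda$ of the nonzero map $V_1\to\Hom(V_2,V_3)$. Hence $\omega$ has
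rank two, and
\[
\ff_0=\{x\ :\ [x,\Gg]\subset\gamma_3\}
\]
is a fibre ideal. Induction on $j$ gives $[\ff_0,\gamma_j]\subset\gamma_{j+2}$.
As $[\ff_0,\ff_0]\subset\gamma_3$, this ideal is 2-step when $c\leq4$.

When $c=5$, it suffices to show that $[\ff_0,\ff_0]\subset\gamma_4$. If
$d_1\leq3$, then $[\ff_0,\ff_0]=[\ff_0,\gamma_2]\subset\gamma_4$. Otherwise
$d_1=4$ and $d_3=1$. In that case no element of $\gamma_3\setminus\gamma_4$
brackets all of $\Gg$ into $\gamma_5$, whereas every element of $[\ff_0,\ff_0]$
does. When $c=6$ and $d_1=2$, we have $\ff_0=\gamma_2$ and
$[\ff_0,\ff_0]=[\gamma_2,\gamma_3]\subset\gamma_5$, which again suffices.

There remain the sequences $(d_j)=(3,1,1,1,1,1)$ and $(2,1,1,1,1,1,1)$. We use
a calculation of the kind found in Vergne~\cite{Ve}. In the graded algebra,
choose $x\in V_1$ which kills none of $V_2,\dots,V_5$. Let $K\subset V_1$ be the
hyperplane of elements which kill $V_2$. It is spanned by those $y\in K$ with
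$[x,y]\neq0$. For such a $y$, put
\[
v_2=[x,y],\qquad v_{j+1}=[x,v_j],\qquad [y,v_j]=y_jv_{j+1}
\qquad(2\leq j\leq5).
\]
Then $y_2=0$, and $[v_2,v_j]=(y_j-y_{j+1})v_{j+2}$ for $2\leq j\leq4$. So
$y_3=0$ and $[v_2,v_3]=-y_4v_5$. Bracketing this equation with $x$ gives
$y_5=2y_4$, and bracketing it with $y$ gives $y_4y_5=0$. Therefore
$[V_2,V_3]=0$, and $K$ kills $V_2,\dots,V_5$.

If $d_1=2$, take $\ff=\gamma_2$. Then $[\ff,\ff]\subset\gamma_6$, which commutes
with $\ff$. If $d_1=3$, fix $u\in\gamma_2\setminus\gamma_3$. Since $\dim K=2$
and $d_4=1$, some nonzero element of $K$ has a lift $y$ with
$[y,u]\in\gamma_5$. For $\ff=\langle y\rangle+\gamma_2$ we obtain
$[\ff,\ff]\subset\gamma_5$ and $[\ff,\gamma_5]=0$.

\smallskip
\noindent\emph{Case II: $d_2\geq2$.} Here $3\leq d_1\leq5$, and we go through
the possible sequences $(d_j)$.

For $(5,2,1)$, the centralizer of $\gamma_2$ contains $\gamma_2$ and has
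codimension at most two. Any fibre ideal inside it is 2-step.

For $(4,2,2)$ and $(4,2,1,1)$, there is a 3-dimensional $P\subset V_1$ which
kills $V_3$. The bracket $\wedge^2P\to V_2$ vanishes on some $x\wedge y\neq0$.
For $\ff=\langle x,y\rangle+\gamma_2$ we have $[\ff,\ff]\subset\gamma_3$ and
$[\ff,\gamma_3]=0$.

For $(4,3,1)$, we need independent $x,x'\in V_1$ with
\begin{equation}\label{E:pair}
[x,[x,x']]=[x',[x,x']]=0,
\end{equation}
for then $\langle x,x'\rangle+\gamma_2$ is 2-step. Some nonzero $x_0\in V_1$
kills $V_2$. Consider the bilinear form $q(y,y')=[y,[x_0,y']]$ on
$V_1/\langle x_0\rangle$, with values in $V_3\cong\QQ$. If $q(y,y)=0$ for some
$y\notin\langle x_0\rangle$, the pair $x_0,y$ satisfies~\eqref{E:pair}.
Otherwise $q$ is nondegenerate on every plane. Choose $y,y'$ independent modulo
$x_0$, and put $x=y+sx_0$ and $x'=y'+s'x_0$. Then~\eqref{E:pair} becomes
\[
q(y,sy'-s'y)=-[y,[y,y']],\qquad q(y',sy'-s'y)=-[y',[y,y']],
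\]
and these equations can be solved for $s,s'\in\QQ$.

Finally let $d_1=3$. We take $\ff=\langle x\rangle+\gamma_2$, so that
$[\ff,\ff]\subset\gamma_3$. If $c\leq4$, then $d_3d_4\leq2$, so we can choose
$x$ killing $V_3$, and $\ff$ is 2-step. The only sequence left is
$(3,2,1,1,1)$. Here it suffices to find $x\neq0$ killing both $V_2$ and $V_4$,
for then $[\ff,\ff]\subset\gamma_4$ and $[\ff,\gamma_4]=0$.

If $V_1\to\Hom(V_2,V_3)$ is not onto, its kernel has dimension at least two and
contains such an $x$. Suppose that it is onto, and let $x$ span its kernel. If
$[V_2,V_2]\neq0$, then $V_4=[V_2,V_2]$ is killed by $x$. So assume that
$[V_2,V_2]=0$. Given a basis $u,u'$ of $V_2$, choose $y\in V_1$ with $[y,u]=0$
and $[y,u']\neq0$. The Jacobi identity gives $[u,[y,u']]=0$, and hence
$[V_2,V_3]=0$. Now the identity
\[
[x,[y,v]]=[[x,y],v]+[y,[x,v]]\qquad(y\in V_1),
\]
applied first to $v\in V_2$ and then to $v\in V_3$, shows that $x$ kills $V_3$
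and $V_4$.
\end{proof}

A 6-dimensional 2-step algebra $\ff$ has $\dim[\ff,\ff]\leq3$, with equality
only for the free 2-step algebra on three generators. We treat that algebra
separately.

\subsection{Structures of type 2}

\begin{proposition}\label{P:two}
If an 8-nilmanifold has a 2-step fibre ideal $\ff$ with $\dim[\ff,\ff]\leq2$,
then it admits an untwisted generalized complex structure of constant type 2.
\end{proposition}

\begin{proof}
The centre of $\ff$ has dimension at least two. Indeed, if $\dim[\ff,\ff]=1$,
the centre is nonzero and has even codimension, and the other cases are clear.
By Engel's theorem there is a 2-dimensional ideal $\zz$ of $\Gg$ lying between
$[\ff,\ff]$ and the centre of $\ff$. Let $A\subset\ff^*$ be its annihilator,
and complete a basis $e_1,\dots,e_4$ of $A$ to a basis of $\ff^*$ by
$\zeta_1,\zeta_2$. Then $d_\ff A=0$ and $d_\ff\zeta_j\in\wedge^2A$.

\smallskip
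\noindent\emph{The space of spinors.} Let $\YY$ be the manifold of lines
$[\theta\wedge e^\sigma]$ with $0\neq\theta\in A_\C$ and
$\sigma\in A_\C\wedge\ff^*_\C$. It is preserved by $\exp(tD)$. Write
\[
\sigma=\zeta_1\wedge a+\zeta_2\wedge b+s,\qquad a,b\in A_\C,\quad
s\in\wedge^2A_\C,
\]
where $a$, $b$ and $s$ are determined modulo $\theta$. The spinor is closed
exactly when
\[
\kappa=\theta\wedge(d_\ff\zeta_1\wedge a+d_\ff\zeta_2\wedge b)\in\wedge^4A_\C
\]
vanishes. It is nondegenerate exactly when
$\theta\wedge\bar\theta\wedge\im a\wedge\im b\neq0$.

Introduce the real vector space $U=A\oplus\RR f_1\oplus\RR f_2$, and associate
to the spinor the subspace
\[
\Pi=\langle\theta,\ f_1+a,\ f_2+b\rangle\subset U_\C .
\]
This makes $\YY$ a vector bundle over the open set
$\mathcal G\subset\mathrm{Gr}(3,U_\C)$ of subspaces which project onto
$U_\C/A_\C$. Its fibre is
$\wedge^2(A_\C/\langle\theta\rangle)\cong\wedge^2(U_\C/\Pi)$. Nondegeneracy
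becomes the condition $\Pi\cap\overline\Pi=0$, and $\kappa$ is a holomorphic
section of a line bundle on $\mathcal G$.

If $\ff$ is abelian, let $\XX$ be the nondegenerate part of $\YY$. Otherwise,
let $\XX$ be the set of nondegenerate points at which $\kappa$ vanishes
transversally. Since $\exp(tD)$ preserves the set of closed spinors in $\YY$,
conditions (a) and (b) of Theorem~\ref{T:criterion} hold. It remains to find a
very free curve.

\smallskip
\noindent\emph{A model curve.} Identify $U$ with $\RR^3\oplus\RR^3$ by means of
the ordered bases $(f_1,e_1,e_2)$ and $(e_3,f_2,e_4)$. For $\ell\in C$, put
\[
\Pi_\ell=\{(x,ix):x\in\ell^\perp\}\oplus\{(x,-ix):x\in\ell\}.
\]
We have $\Pi_\ell\cap\overline{\Pi_\ell}=0$ because
$\ell^\perp\cap\bar\ell=0$. The bundle
$U_\C/\Pi_\ell\cong\C^3/\ell^\perp\oplus Q$ is ample.

To see that $\Pi_\ell\in\mathcal G$, note that the projection to $U_\C/A_\C$ is
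$(x,x')\mapsto(x_1,x'_2)$, and that $\Pi_\ell$ contains $\ell\oplus\ell$. Let
$(n_1,n_2,n_3)$ span $\ell$. Then $n_1$ and $n_2$ are not both zero. If neither
vanishes, $\ell\oplus\ell$ projects onto $\C^2$. If $n_1=0$, it projects onto
the second axis, while $x=(1,0,0)$ lies in $\ell^\perp$ and $(x,ix)$ projects to
$(1,0)$. The case $n_2=0$ is similar.

Any curve in $\mathcal G$ lifts to $\YY$ by taking $s=0$. For abelian $\ff$,
this already proves (c), since $\Hom(\Pi_\ell,U_\C/\Pi_\ell)$ and
$\wedge^2(U_\C/\Pi_\ell)$ are ample.

Next suppose that $d_\ff\zeta_1=e_{12}$ and $d_\ff\zeta_2=0$. Then $\kappa$
equals $\kappa_0=\theta\wedge e_{12}\wedge a$, which is the determinant of the
projection $\Pi\to U_\C/P$, where $P=\C^3\oplus0$. Along our curve,
$\Pi_\ell\cap P=\ell\oplus0$ is a line, which we again denote by $\ell$. So
$\kappa_0$ vanishes there, and its derivative is the natural surjection
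\[
\Hom(\Pi_\ell,U_\C/\Pi_\ell)\longrightarrow
\Hom\big(\ell,\,U_\C/(\Pi_\ell+P)\big).
\]
The kernel $T$ of this map is the tangent bundle of $\{\kappa_0=0\}$ along the
curve, and it fits into an exact sequence
\[
0\to\Hom(\Pi_\ell/\ell,\,U_\C/\Pi_\ell)\to T\to\Hom(\ell,P/\ell)\to0 .
\]
The bundle $\Pi_\ell/\ell$ is a sub-bundle of the trivial bundle $U_\C/P$, so its
dual is globally generated. Hence both outer terms are ample, and so is $T$. As
$\wedge^2(U_\C/\Pi_\ell)$ is also ample, the lifted curve is very free in $\XX$.

\smallskip
\noindent\emph{The general case.} If $\ff$ is not abelian, choose the basis so
that $e_{12}$ has coefficient 1 in $d_\ff\zeta_1$. For real $\epsilon\neq0$,
replace $e_3,e_4,\zeta_2$ by $e_3/\epsilon$, $e_4/\epsilon$,
$\epsilon\zeta_2$. In the new basis,
\[
d_\ff\zeta_1=e_{12}+O(\epsilon),\qquad d_\ff\zeta_2=O(\epsilon),
\]
with coefficients polynomial in $\epsilon$. The descriptions of $\YY$ and of its
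nondegenerate part are unchanged, while $\kappa$ becomes a section
$\kappa_\epsilon$ which reduces to $\kappa_0$ at $\epsilon=0$. Near the model
curve, the zero sets of $\kappa_\epsilon$ in $\YY$ form a holomorphic family of
complex manifolds.

The model curve is embedded and has ample normal bundle. By Kodaira's
stability theorem~\cite{Ko}, a compact submanifold whose normal bundle has
vanishing $H^1$ persists in the nearby members of such a family. Nondegeneracy,
transversality and ampleness are open conditions. So for small real
$\epsilon\neq0$ we obtain a very free curve in $\XX$, and
Theorem~\ref{T:criterion} applies with $k=1$.
\end{proof}

\subsection{Structures of type 3}

\begin{proposition}\label{P:three}
If an 8-nilmanifold has a fibre ideal $\ff$ which is free 2-step on three
generators, then it admits an untwisted generalized complex structure of
constant type 3.
\end{proposition}

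\begin{proof}
Choose a basis $e_1,e_2,e_3,\zeta_1,\zeta_2,\zeta_3$ of $\ff^*$ such that the
$e_j$ span the space $A$ of closed 1-forms and
\[
d_\ff\zeta_1=e_{23},\qquad d_\ff\zeta_2=e_{31},\qquad d_\ff\zeta_3=e_{12}.
\]
Let $\YY$ be the set of lines $[\theta\wedge\eta\wedge e^\sigma]$, where
\[
0\neq\theta\in A_\C,\qquad \eta\in\ff^*_\C\setminus A_\C,\qquad
\theta\wedge d_\ff\eta=0,\qquad \sigma\in A_\C\wedge\ff^*_\C .
\]
These spinors are closed, because $d_\ff\sigma\in\wedge^3A_\C$. The set $\YY$ is
preserved by all automorphisms of $\ff_\C$. Its nondegenerate part will be our
$\XX$.

If $\theta=\sum\theta_je_j$ and $\eta\equiv\sum\eta_j\zeta_j$ modulo $A_\C$, the
equation $\theta\wedge d_\ff\eta=0$ reads $\sum\theta_j\eta_j=0$. So $\YY$ is a
manifold, built as a tower of four bundles. We choose in turn the line
$[\theta_j]\in\PP^2$, a line $[\eta_j]$ perpendicular to it, the component of
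$\eta$ in $A_\C/\langle\theta\rangle$, and the class of $\sigma$ modulo $\theta$
and $\eta$.

For $\ell=\langle(n_1,n_2,n_3)\rangle\in C$, take
\[
\theta=\sum n_je_j,\qquad \eta=\sum n_j\zeta_j,\qquad
\sigma=i\sum e_j\wedge\zeta_j .
\]
The real 2-dimensional subspace annihilated by $\theta$ and $\eta$ has a basis
with coordinates $(\nu,0)$ and $(0,\nu)$, where $\nu$ is a real unit vector
perpendicular to $\ell$. On this basis $\im\sigma$ takes the value 1. We have
therefore defined a rational curve in $\XX$. Along it, the four stages of the
tower contribute the bundles
\[
\Hom(\ell,Q),\qquad\Hom(\ell,\ell^\perp/\ell),\qquad\Hom(\ell,Q),\qquad
\wedge^2Q\oplus(Q\otimes Q)
\]
to $T\XX$. All are ample, so Theorem~\ref{T:criterion} applies with $k=2$.
\end{proof}

Lemma~\ref{L:eight} and Propositions~\ref{P:two} and~\ref{P:three} together
prove our main result.

\begin{theorem}\label{T:eight}
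Every 8-dimensional nilmanifold admits an untwisted generalized complex
structure of constant type 2 or 3.
\end{theorem}

Since nilmanifolds of dimension 2 and 4 are symplectic, every nilmanifold of
even dimension at most 8 has an untwisted structure of constant type.

\begin{example}\label{X:CG}
The nilmanifolds with Lie algebra
\[
(0,0,12,13,14,15,16,36-45-27)
\]
have no left-invariant generalized complex structure \cite[Section~6]{CG}. The
fibre ideal $\gamma_2$ has the single nonzero structure equation
$d_\ff e_8=e_{36}-e_{45}$. By Proposition~\ref{P:two}, these nilmanifolds have
structures of constant type 2.
\end{example}

\section{Higher dimensions}\label{high}

Lemma~\ref{L:eight} fails in dimension 10. For instance, in the algebra with
basis $x_1,\dots,x_{10}$ and nonzero brackets $[x_i,x_j]=(j-i)x_{i+j}$,
$i+j\leq10$, the only fibre ideal is $\gamma_2$, and $[x_3,[x_3,x_4]]\neq0$. We
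do not know whether every 10-dimensional nilmanifold has a structure of
constant type. We close with two partial results.

\subsection{Heisenberg fibres}

\begin{proposition}\label{P:heis}
Let $M^{2n}$, $n\geq4$, have a fibre ideal which is the direct sum of a
Heisenberg algebra and a line. Then $M$ admits an untwisted generalized complex
structure of constant type $n-1$.
\end{proposition}

\begin{proof}
Put $r=n-2$, and let $A\subset\ff^*$ be the annihilator of the centre of $\ff$.
Then $\dim A=2r$, and $\ff^*=A\oplus\langle\zeta_1,\zeta_2\rangle$, where
$d_\ff\zeta_1=0$ and $F=d_\ff\zeta_2\in\wedge^2A$ is nondegenerate. Let $\YY$
consist of the lines
\[
[\Theta\wedge\exp(i\zeta_1\wedge\zeta_2+\sigma)],\qquad
\sigma\in A_\C\wedge\ff^*_\C,
\]
where $\Theta$ spans the top exterior power of a subspace $\Pi\subset A_\C$
which is Lagrangian for $F^{-1}$. Since $\Theta\wedge F=0$, these spinors are
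closed. They are nondegenerate exactly when $\Pi\cap\overline\Pi=0$. The flow
$\exp(tD)$ preserves $A_\C$ and the line spanned by $F$, and it acts
unipotently on $\ff^*_\C/A_\C$. Hence it preserves $\YY$.

The manifold $\YY$ is a vector bundle over the Lagrangian Grassmannian. Since
$A_\C/\Pi\cong\Pi^*$, its tangent bundle is an extension of
$\mathrm{Sym}^2\Pi^*$ by $\Pi^*\oplus\Pi^*\oplus\wedge^2\Pi^*$. Choose a
positive compatible complex structure on $A$, giving a Lagrangian splitting
$A_\C=\C^r\oplus(\C^r)^*$. Put $\Pi=\ell\oplus\Ann\ell$, where $\ell$ runs over
a rational normal curve in $\PP^{r-1}$, and take $\sigma=0$. The component of
$\overline\Pi$ in $\C^r$ is the Hermitian orthogonal complement of $\ell$, so
$\Pi\cap\overline\Pi=0$. The bundle $\Pi^*=\ell^*\oplus\C^r/\ell$ is ample by
Lemma~\ref{L:span}. Theorem~\ref{T:criterion} now applies to the nondegenerate
part of $\YY$, with $k=r$.
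\end{proof}

\begin{example}
Vergne's algebras~\cite{Ve} are defined by $de_1=de_2=0$ and
\[
de_j=e_1\wedge e_{j-1}\quad(3\leq j<2n),\qquad
de_{2n}=\sum_{j=2}^n(-1)^{j+1}e_j\wedge e_{2n+1-j}.
\]
For $n=4$ this is Example~\ref{X:CG}. They have maximal nilpotency index, so
left-invariant structures on the associated nilmanifolds have type at most 1
\cite[Theorem~3.2]{CG}. For every $n\geq4$, Proposition~\ref{P:heis} applied to
$\gamma_2$ gives a structure of constant type $n-1$.
\end{example}

\subsection{Two-step nilmanifolds}

For 2-step nilmanifolds of small dimension we can keep invariance, thanks to
the following fact of linear algebra.

\begin{lemma}\label{L:iso}
Let $m=4$ or $5$, and let $K$ be a complex 3-form on $\C^{2m}$. Then $K$
vanishes on some $m$-dimensional subspace which is isotropic for the standard
symmetric bilinear form.
\end{lemma}

\begin{proof}
The variety of maximal isotropic subspaces is projective. Hence the 3-forms with
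the stated property form a closed algebraic subset of $\wedge^3(\C^{2m})^*$, and
it is enough to show that this subset has an interior point.

Choose coordinates $x_j,y_j$, indexed modulo $m$, in which the quadratic form is
$\sum x_jy_j$. The graphs $y_i=\sum_j\beta_{ij}x_j$, with $\beta$ skew, are
maximal isotropic. The restriction of
\[
K_0=\sum_i y_i\wedge x_{i+1}\wedge x_{i+2}
\]
to such a graph is a 3-form in the $x_j$ which depends linearly on $\beta$. If
the only nonzero entries of $\beta$ are $\beta_{i+1,i}=-\beta_{i,i+1}=1$, it
equals $x_i\wedge x_{i+2}\wedge x_{i+3}$. For $m=4$ these monomials span all
3-forms. For $m=5$ the remaining monomials $x_i\wedge x_{i+3}\wedge x_{i+4}$
arise in the same way from $\beta_{i+2,i}=-\beta_{i,i+2}=1$. So this linear map
is onto. By the implicit function theorem, every $K$ near $K_0$ vanishes on
some graph.
\end{proof}

\begin{theorem}\label{T:twostep}
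Every 2-step nilmanifold of even dimension at most 10 admits an untwisted
left-invariant generalized complex structure.
\end{theorem}

\begin{proof}
Dimensions up to 6 are covered by~\cite{CG} and by the symplectic forms in
dimensions 2 and 4. Let $\dim\Gg=2m$ with $m=4$ or $5$. On left-invariant
sections, the Courant bracket is the bracket of the semidirect product
$\Gg\ltimes\Gg^*$, for which the natural pairing is invariant. A left-invariant
structure is thus the same as a maximal isotropic subalgebra
$L\subset(\Gg\ltimes\Gg^*)_\C$ with $L\cap\overline L=0$; see~\cite{ABDF}.

Write $\Gg=V\oplus\gamma_2$, and put
\[
R=V\oplus\Ann V,\qquad R'=\gamma_2\oplus\Ann\gamma_2 .
\]
These are complementary isotropic subspaces of dimension $2m$. Since $\Gg$ is
2-step, $R'$ is central and $[R,R]\subset R'$. The bracket is therefore encoded
by the 3-form $K(a,b,c)=\langle[a,b],c\rangle$ on $R$.

Choose a Euclidean inner product on $R$. By Lemma~\ref{L:iso}, $K$ vanishes on
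an $m$-dimensional subspace $T\subset R_\C$ which is isotropic for this inner
product. Positivity gives $R_\C=T\oplus\overline T$. Let $T'\subset R'_\C$ be
the annihilator of $T$, and put $L=T\oplus T'$. Then $L$ is maximal isotropic
for the natural pairing, and $L\cap\overline L=0$. Finally,
$[L,L]=[T,T]\subset T'$ because $K|_T=0$.
\end{proof}

\end{document}
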